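\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\PI}{PI}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
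\numberwithin{equation}{section}

\title{Scissors congruence K-theory in mixed dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K-theory spectrum of Euclidean polytopes of dimension at most $n$, cut and pasted without discarding lower-dimensional pieces, is the wedge of the classical scissors congruence spectra in dimensions $0,\dots,n$. Thus Zakharevich's spectral sequence for polytopes degenerates. For an arbitrary group of Euclidean, spherical or hyperbolic isometries it degenerates rationally, but not always integrally. As an application, we describe the homology of the group of piecewise isometric bijections of a polytope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E^n$ be Euclidean $n$-space. In the theory of scissors congruence, the subject of Hilbert's third problem, one cuts a polytope in $E^n$ into pieces and ignores what happens along the cuts. This paper determines, in every degree of K-theory, what changes when the cuts are kept.

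\subsection{Scissors congruence in mixed dimensions}

A \emph{polyhedral set} is a finite union of relatively open simplices of any dimensions. Two polyhedral sets are \emph{piecewise isometric} if they can be partitioned into the same finite collection of polyhedral sets, up to isometry.

Zakharevich \cite{Z1} attached a spectrum $K(\fP_q)$ to the polyhedral sets of dimension $\le q$ and their piecewise isometries. She also attached a spectrum $K(\cP_q)$ to classical scissors congruence in dimension $q$, where sets of smaller dimension are neglected. The groups $K_0$ are the corresponding Grothendieck groups, and the higher groups record the ways of cutting and reassembling a set to itself. In degree zero, the relation between the two theories is known.

\begin{theorem}[Goodwillie \cite{Goo}]\label{thm:goodwillie}
The maps $K_0(\fP_{q-1})\to K_0(\fP_q)$ are split injective, so that
\[
K_0(\fP_n)\simeq K_0(\cP_0)\oplus\dots\oplus K_0(\cP_n).
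\]
\end{theorem}

In general the two theories are related by the spectral sequence \cite[Theorem E]{Z1}
\begin{equation}\label{eq:ss}
E^1_{i,q}=K_i(\cP_q)\ \Longrightarrow\ K_i(\fP_n),\qquad 0\le q\le n,
\end{equation}
with differentials $d^r\colon E^r_{i,q}\to E^r_{i-1,q-r}$. It was introduced in order to measure the difference between them, and the problem is to determine its differentials; see \cite[Section 5]{Z2}. Theorem \ref{thm:goodwillie} shows that the differentials landing in degree $i=0$ vanish. To our knowledge the problem has remained open in higher degrees.

The same definitions make sense in Euclidean, spherical or hyperbolic space $X$, with the pieces moved by any group $G$ of isometries. Our main result solves the problem in the original Euclidean case, and solves it rationally in all cases.

\begin{theorem}\label{thm:main}
Let $G$ be a group of isometries of $X=E^n$, $S^n$ or $H^n$.
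\begin{enumerate}
\item If $X=E^n$ and $G$ contains all translations, then each map $K(\fP_q)\to K(\cP_q)$ has a section. Hence all differentials in \eqref{eq:ss} vanish, and
\[
K(\fP_n)\simeq \Sph\vee K(\cP_1)\vee\dots\vee K(\cP_n).
\]
\item For every $X$ and $G$, all differentials in \eqref{eq:ss} vanish after tensoring with $\Q$.
\item There is a finitely generated group of isometries of $E^2$, containing a dense group of translations, for which $d^1\colon K_1(\cP_2)\to K_0(\cP_1)$ is nonzero.
\end{enumerate}
\end{theorem}

Here $\Sph$ is the sphere spectrum. Part (1) covers both the full isometry group and the translation group. For the latter, $K_0(\fP_n)$ is McMullen's polytope algebra \cite{McM}. We do not settle whether \eqref{eq:ss} degenerates integrally for the full isometry groups of $S^n$ and $H^n$; see Remark \ref{rem:open}.

Theorem \ref{thm:main} has a consequence that can be stated without spectra. Let $\PI(P)$ be the group of piecewise isometric bijections of a polyhedral set $P$. Let $\SC(P)$ be its group of scissors automorphisms, which are defined only away from a set of smaller dimension. We write $\Sigma_\infty$ for the group of finitely supported permutations of a countably infinite set.

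\begin{theorem}\label{thm:groups}
For every polyhedral set $P\subset E^n$ of dimension $n\ge1$,
\[
H_*(\PI(P);\Z)\simeq H_*\bigl(\Sigma_\infty\times\SC([0,1])\times\dots\times\SC([0,1]^n);\Z\bigr).
\]
\end{theorem}

\subsection{Solid angles}

The obstruction to splitting is the boundary map
\[
\partial\colon K_{i+1}(\cP_n)\to K_i(\fP_{n-1}).
\]
For $i=0$ its meaning is concrete. A scissors automorphism removes some lower-dimensional pieces and leaves others uncovered, and one compares the two collections.

To prove that $\partial$ vanishes, one would like to distribute the points of each cut among the adjacent pieces, in a way that is compatible with all isometries. Reflections show that this is impossible. It becomes possible with real weights: each piece receives a point with weight equal to its solid angle there. In Section \ref{sec:filtration} we combine this rule with the description of $K(\cP_n)$ by homotopy orbits, and obtain Theorem \ref{thm:main}(2).

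In Section \ref{sec:euclid} we pass to integral statements. When $G$ contains all translations, the spectra $K(\cP_q)$ with $q\ge1$ are rational. They could still be attached nontrivially to $K(\cP_0)=\Sph$, and the Euler characteristic rules this out, by a lemma proved in Appendix \ref{app}. When $G$ has fewer translations, there can be $2$-torsion among segments, and a product of two such classes gives Theorem \ref{thm:main}(3). Theorem \ref{thm:groups} is proved in Section \ref{sec:groups}.

\subsection{Relation to other work}

\subsubsection{Splittings in degree zero}
Weighting the faces of a polytope by angles is a classical device. It underlies the splitting of the polytope algebra by McMullen \cite{McM}, and the proof of Theorem \ref{thm:goodwillie} by Goodwillie \cite{Goo}. These are the closest predecessors of Theorem \ref{thm:main}, and both concern $K_0$. We apply the device before taking coinvariants, so that it acts on all group homology at once.

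\subsubsection{Higher scissors congruence}
Bohmann, Gerhardt, Malkiewich, Merling and Zakharevich \cite{BGMMZ} expressed $K(\cP_n)$ as a homotopy orbit spectrum, and we rely on their theorem. Malkiewich \cite{Mal} identified it with a Thom spectrum and proved that it is rational in the Euclidean case. We include a short proof of this rationality using perfect rings, in the generality that we need.

\subsubsection{Groups of piecewise isometries}
Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS} proved that the homology of $\SC(P)$ is computed by $K(\cP_n)$. Theorem \ref{thm:groups} builds on their result. In dimension one, Cornulier \cite{Cor} showed that the group of interval exchanges with flips cannot be lifted to a group of bijections. Thus the splitting in homology does not come from a splitting of groups. Also in dimension one, Lacourte \cite{Lac} extended the sign of finitely supported permutations to all piecewise continuous bijections. Corollary \ref{cor:sign} gives such an extension for piecewise isometries in every dimension.

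\subsubsection{Algebraic varieties}
The analogue of \eqref{eq:ss} for complex varieties does not degenerate \cite{Z3}. For birational maps, the difference between the pieces created and the pieces removed is the invariant of Lin and Shinder \cite{LS}. We borrow their definition in Subsection \ref{ss:c}.

\subsection{Notation and conventions}

Throughout, $X$ is $E^n$, $S^n$ or $H^n$ with $n\ge1$, and $G$ is a group of isometries of $X$, with the discrete topology. Simplices are geodesic, nondegenerate and bounded. A subspace of $X$ is a complete totally geodesic subspace.

Polyhedral sets are closed under finite unions, intersections and differences, and each of them is a finite disjoint union of open simplices. When discussing piecewise isometries we also allow formal finite disjoint unions of polyhedral sets. The pieces are always moved by elements of $G$.

A spectrum is \emph{rational} if its homotopy groups are $\Q$-vector spaces. Sections and retractions of spectra are taken in the homotopy category.

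\section{The dimension filtration}\label{sec:filtration}

\subsection{Assemblers of polyhedral sets}

An assembler is a small site with an initial object $\varnothing$ covered by the empty family, in which all morphisms are monic and any two finite disjoint covers of an object have a common finite disjoint refinement. Two morphisms with the same target are disjoint if their pullback is $\varnothing$. An assembler $\cC$ has a connective spectrum $K(\cC)$, with the following properties \cite[Theorems A, B, D and Section 2]{Z1}.

\begin{enumerate}
\item[(K1)] The group $K_0(\cC)$ is generated by the objects, with a relation $[A]=\sum[A_j]$ for each finite disjoint cover $\{A_j\to A\}$.
\item[(K2)] If $\cD\subset\cC$ is a full subassembler and every object of $\cC$ has a finite disjoint cover by objects of $\cD$, then $K(\cD)\simeq K(\cC)$.
\item[(K3)] Suppose that the subassembler $\cD\subset\cC$ is a sieve, and that every morphism with source in $\cD$ belongs to a finite disjoint cover. Then
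\[
K(\cD)\to K(\cC)\to K(\cC\smallsetminus\cD)
\]
is a cofiber sequence. Here $\cC\smallsetminus\cD$ consists of $\varnothing$ and the objects outside $\cD$, and a family covers if it can be completed to a cover in $\cC$ by objects of $\cD$.
\item[(K4)] The functor $K$ takes wedges to wedges and directed unions to homotopy colimits. It takes the assembler $\varnothing\to *$ to $\Sph$.
\end{enumerate}

\begin{definition}
For $0\le q\le n$, the objects of $\fP_q(X,G)$ are the polyhedral subsets of $X$ of dimension $\le q$. A morphism $P\to Q$ is a map of sets which is the restriction of an element of $G$. The topology is generated by the finite jointly surjective families. We put
\[
\cP_q(X,G)=\fP_q(X,G)\smallsetminus\fP_{q-1}(X,G),\qquad \cP_0(X,G)=\fP_0(X,G).
\]
We omit $(X,G)$ when it is understood.
\end{definition}

Pullbacks in $\fP_q$ are intersections of images, so $\fP_q$ is an assembler. For the full Euclidean group, (K2) identifies the resulting spectra with those of \cite[Theorem E]{Z1}.

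For a subspace $V\subset X$, let $G_V$ be the group of isometries of $V$ induced by the stabilizer of $V$ in $G$.

\begin{lemma}\label{lem:graded}
For $1\le q\le n$ there is a cofiber sequence
\begin{equation}\label{eq:cofiber}
K(\fP_{q-1})\xrightarrow{\ \iota\ }K(\fP_q)\xrightarrow{\ \pi\ }K(\cP_q).
\end{equation}
The inclusions of subspaces induce an equivalence
\begin{equation}\label{eq:wedge}
\bigvee_V K(\cP_q(V,G_V))\simeq K(\cP_q(X,G)),
\end{equation}
where $V$ runs over representatives of the $G$-orbits of $q$-dimensional subspaces.
\end{lemma}

\begin{proof}
Morphisms are injective isometric maps, so $\fP_{q-1}$ is a sieve. A morphism $f\colon P\to Q$ and the inclusion of $Q\setminus f(P)$ form a disjoint cover. Thus (K3) gives \eqref{eq:cofiber}.

A $q$-dimensional polyhedral subset of a $q$-dimensional subspace spans that subspace. Hence the objects of $\cP_q(X,G)$ contained in one of the chosen $V$ form the full subassembler $\bigvee_V\cP_q(V,G_V)$. Every object is covered by the $q$-simplices in a partition into open simplices, and each of these can be moved into a chosen $V$. Now apply (K2) and (K4).
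\end{proof}

The sequences \eqref{eq:cofiber} define the spectral sequence \eqref{eq:ss}. All its differentials vanish if and only if every $\pi$ is surjective on homotopy groups. The same holds after tensoring with $\Q$.

\subsection{The invariant $c(\phi)$}\label{ss:c}

Let $P$ and $Q$ be polyhedral sets of dimension $q\ge1$. A \emph{scissors congruence} $\phi\colon P\dto Q$ is a piecewise isometry $U\to U'$ between polyhedral subsets of $P$ and $Q$ whose complements have dimension $<q$. Two of them are identified if they agree outside a polyhedral set of dimension $<q$. The scissors congruences $P\dto P$ form the group $\SC(P)$. Following \cite[Section 2]{LS}, put
\[
c(\phi)=[Q\setminus U']-[P\setminus U]\in K_0(\fP_{q-1}).
\]

\begin{lemma}\label{lem:c}
The class $c(\phi)$ depends only on $\phi$, and $\iota(c(\phi))=[Q]-[P]$. If $\phi$ is represented by a piecewise isometry of $P$ onto $Q$, then $c(\phi)=0$.
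\end{lemma}

\begin{proof}
Removing from $U$ a polyhedral set $D$ of dimension $<q$ adds $[\phi(D)]=[D]$ to both terms. Any two representatives have a common restriction of this kind, which proves the first claim. The second follows from $[U]=[U']$ in $K_0(\fP_q)$. For the third, take $U=P$.
\end{proof}

\subsection{Step functions and homotopy orbits}

Let $F_q=F_q(X)$ be the group of functions $X\to\Z$ generated by the indicator functions $\one_P$ of polyhedral sets of dimension $\le q$. Put
\[
\Pt(X)=F_n/F_{n-1}.
\]
This is a group of functions modulo equality almost everywhere, so it is torsion-free. All these groups are $G$-modules.

\begin{lemma}\label{lem:moore}
For the trivial group, the integral homology of the spectra $K(\fP_q(X,1))$ and $K(\cP_n(X,1))$ is concentrated in degree zero. There it equals $F_q$ and $\Pt(X)$ respectively, with $[P]$ corresponding to $\one_P$.
\end{lemma}

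\begin{proof}
Let $\Pi$ be a finite collection of disjoint nonempty polyhedral sets of dimension $\le q$, and let $\cC_\Pi$ be the full subassembler of $\fP_q(X,1)$ formed by their unions. By (K2) and (K4), we have $K(\cC_\Pi)\simeq\bigvee_\Pi\Sph$. Its homology is the subgroup of $F_q$ with basis $\{\one_P\}_{P\in\Pi}$, in degree zero.

The assembler $\fP_q(X,1)$ is the directed union of the $\cC_\Pi$, which gives the first statement. The second follows from \eqref{eq:cofiber}, since $F_{n-1}\to F_n$ is injective.
\end{proof}

Let $\cC$ be $\fP_n(X,1)$ or $\cP_n(X,1)$, with its action of $G$. Let $\cC_{hG}$ be the assembler with the same objects, in which a morphism $P\to Q$ with $P\ne\varnothing$ is an \emph{element} $g\in G$ such that $gP\subset Q$. A family covers if its images cover in $\cC$. The homotopy orbit theorem of \cite{BGMMZ} gives an equivalence
\[
K(\cC)_{hG}\simeq K(\cC_{hG}),
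\]
natural in $\cC$.

\begin{proposition}\label{prop:orbits}
For $A=\R$ or $\F_p$, we have
\[
H_*(K(\cP_n(X,G));A)\simeq H_*(G;\Pt(X)\otimes A).
\]
Under this isomorphism, the image of $H_*(K(\fP_n(X,G));A)$ contains the image of $H_*(G;F_n\otimes A)$.
\end{proposition}

\begin{proof}
Sending an element of $G$ to the map that it induces gives a commutative square
\[
\begin{CD}
\fP_n(X,1)_{hG} @>>> \cP_n(X,1)_{hG}\\
@VVV @VVV\\
\fP_n(X,G) @>>> \cP_n(X,G).
\end{CD}
\]
The right vertical arrow is an isomorphism, because an isometry of $X$ is determined by its restriction to a set with nonempty interior.

By Lemma \ref{lem:moore} and the absence of torsion, the homotopy orbit spectral sequences for the homology of the two upper terms have a single row. So the upper arrow induces the natural map
\[
H_*(G;F_n\otimes A)\to H_*(G;\Pt(X)\otimes A).
\]
Both claims follow.
\end{proof}

The left vertical arrow need not induce an equivalence, since it forgets the pointwise stabilizers of lower-dimensional pieces. We use only that the square commutes.

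\subsection{Rational vanishing of the differentials}

We regard $F_n\otimes\R$ as a space of real functions on $X$. For such a function $f$, put
\[
(\theta f)(x)=\lim_{r\to0}\frac1{\vol B(x,r)}\int_{B(x,r)}f.
\]

\begin{lemma}\label{lem:angle}
The operator $\theta$ induces a $G$-equivariant section of $F_n\otimes\R\to\Pt(X)\otimes\R$.
\end{lemma}

\begin{proof}
The space $F_n\otimes\R$ is spanned by the functions $\one_\sigma$, where $\sigma$ is an open simplex. If $\dim\sigma<n$, then $\theta\one_\sigma=0$.

Suppose that $\dim\sigma=n$. The limit is zero outside $\overline\sigma$. At a point $x$ of an open face $\tau$ of $\overline\sigma$, it is the normalized solid angle of the tangent cone of $\overline\sigma$ at $x$. This cone is cut out by the facets containing $\tau$, and is determined up to isometry by their dihedral angles. In all three geometries these angles are constant along $\tau$. Writing $\alpha(\tau,\sigma)$ for the solid angle, we get
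\[
\theta\one_\sigma=\one_\sigma+\sum_{\tau\subset\partial\sigma}\alpha(\tau,\sigma)\one_\tau .
\]
Thus $\theta$ is a well-defined linear endomorphism of $F_n\otimes\R$. It kills $F_{n-1}\otimes\R$ and induces the identity on the quotient. It commutes with isometries by its definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We must show that $\pi\colon K_i(\fP_q)\to K_i(\cP_q)$ is surjective after tensoring with $\Q$, or equivalently with $\R$. Recall that $\pi_i(E)\otimes\R=H_i(E;\R)$ for every spectrum $E$.

Suppose first that $q=n$. By Lemma \ref{lem:angle}, the map
\[
H_i(G;F_n\otimes\R)\to H_i(G;\Pt(X)\otimes\R)
\]
is surjective. The claim follows from Proposition \ref{prop:orbits}.

For $1\le q<n$, apply this case to each pair $(V,G_V)$ in \eqref{eq:wedge}. The inclusions $\fP_q(V,G_V)\to\fP_q(X,G)$ commute with $\pi$. Hence the image of $\pi\otimes\Q$ contains every summand of $K_i(\cP_q(X,G))\otimes\Q$.
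\end{proof}

\section{Euclidean geometry}\label{sec:euclid}

\subsection{Divisibility}

For the full Euclidean group the next result is due to Malkiewich \cite{Mal}. Our proof uses the Minkowski product.

\begin{proposition}\label{prop:rational}
If $X=E^n$ and $G$ contains all translations, then $K(\cP_q)$ is rational for $1\le q\le n$.
\end{proposition}

We need three standard facts. Let $V$ be a real vector space of dimension $q$, acting on itself by translations, and let $F_k=F_k(V)$.

\begin{enumerate}
\item[(M1)] The group $F_q$ is generated by the functions $\one_P$ with $P$ a nonempty compact convex polytope. It is a commutative ring, with $\one_P*\one_Q=\one_{P+Q}$ for such polytopes \cite{Gro}. The Euler characteristic is a homomorphism $\chi\colon F_q\to\Z$ with $\chi(\one_P)=1$ for all such $P$.
\item[(M2)] In the ring of coinvariants $(F_q)_V$, which is the polytope algebra, each element $\one_P-1$ with $P$ as above is nilpotent \cite{McM}.
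\item[(M3)] An $\F_p$-algebra is \emph{perfect} if its Frobenius map is bijective. If $A\leftarrow B\to C$ are maps of perfect algebras, then $\Tor_i^B(A,C)=0$ for $i>0$ \cite[Lemma 3.16]{BS}.
\end{enumerate}

\begin{lemma}\label{lem:perfect}
If $q\ge1$, then $H_*(V;\Pt(V)/p)=0$ for every prime $p$.
\end{lemma}

\begin{proof}
Put $A=F_q/p$ and $B=F_0/p=\F_p[V]$. The action of $V$ on $A$ is multiplication by the corresponding elements of the subring $B$.

The Frobenius map of $A$ is additive and sends $\one_P$ to $\one_{pP}$ for convex $P$. So it is the map induced by dilation by $p$, and $A$ is perfect. The same is true of $B$. By (M3),
\[
H_i(V;A)=\Tor_i^B(A,\F_p)=0\qquad(i>0).
\]
The ring $H_0(V;A)=A\otimes_B\F_p$ is perfect, hence reduced. By (M2), every $\one_P$ with $P$ nonempty, compact and convex equals $1$ in it. The ring is nonzero because of $\chi$, so it is $\F_p$. We conclude that $F_0/p\to F_q/p$ induces an isomorphism on $H_*(V;-)$.

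Now argue by induction on $q$. The quotient $F_k/F_{k-1}$ is the direct sum of the groups $\Pt(L)$ over all affine $k$-planes $L\subset V$. Thus
\[
F_k/F_{k-1}\simeq\bigoplus_W\operatorname{Ind}_W^V\Pt(W),
\]
where $W$ runs over the linear subspaces of dimension $k$. These groups are torsion-free, so the filtration remains exact modulo $p$.

For $0<k<q$, Shapiro's lemma and the induction hypothesis show that $(F_k/F_{k-1})/p$ has no homology. Hence $F_0/p\to F_{q-1}/p$ induces an isomorphism on homology. Therefore so does $F_{q-1}/p\to F_q/p$, and its cokernel $\Pt(V)/p$ has no homology.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
By \eqref{eq:wedge}, it suffices to treat $E=K(\cP_q(V,G_V))$. The translations of $V$ form a normal subgroup of $G_V$. By Lemma \ref{lem:perfect} and the Hochschild--Serre spectral sequence, $H_*(G_V;\Pt(V)/p)=0$. Proposition \ref{prop:orbits} then gives $H_*(E;\F_p)=0$.

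So the connective spectrum $E/p$ has no integral homology and is contractible. Thus every prime acts invertibly on $E$.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The group $G$ is transitive on points, and a point has only the identity map to itself. So $K(\fP_0)\simeq\Sph$ by (K2) and (K4).

Fix $1\le q\le n$, and let $R_q$ be the cofiber of $\Sph\to K(\fP_q)$. It has a finite filtration with quotients $K(\cP_1),\dots,K(\cP_q)$, so it is rational by Proposition \ref{prop:rational}. The map $\pi$ factors as
\[
K(\fP_q)\xrightarrow{\ a\ }R_q\xrightarrow{\ b\ }K(\cP_q).
\]

The Euler characteristic defines a homomorphism $K_0(\fP_q)\to\Z$ sending a point to $1$. By Lemma \ref{lem:sphere}, the map $\Sph\to K(\fP_q)$ has a retraction. Hence $a$ has a section.

The source and target of $b$ are rational, so $b$ is surjective on homotopy groups by Theorem \ref{thm:main}(2). The homotopy category of rational spectra is the category of graded $\Q$-vector spaces. Hence $b$ has a section too.

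It follows that $\pi$ has a section, and \eqref{eq:cofiber} gives
\[
K(\fP_q)\simeq K(\fP_{q-1})\vee K(\cP_q).
\]
The theorem follows by induction on $q$.
\end{proof}

\begin{example}
For the full isometry group of the line, $K_i(\cP_1)$ is $\bigwedge_\Q^{i+1}\R$ for even $i$ and is zero for odd $i$ \cite{Mal}. Thus for the full isometry group of $E^n$, the group $K_{2j}(\fP_n)$ has
\[
\pi_{2j}(\Sph)\oplus\textstyle\bigwedge_\Q^{2j+1}\R
\]
as a direct summand, for all $n\ge1$ and $j\ge0$. These classes are carried by points and segments, and none of them is killed by cutting and pasting in higher dimensions.
\end{example}

\subsection{A plane group with a nonzero differential}

Let $\Lambda=2\Z+2\sqrt2\,\Z$, and let $H$ be the group of maps $t\mapsto\pm t+\lambda$ with $\lambda\in\Lambda$. In this subsection $G=H\times H$, acting on $E^2$. Consider the open intervals
\[
I=(0,1),\qquad J=(\sqrt2,1+\sqrt2),
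\]
with sets of endpoints $S=\{0,1\}$ and $T=\{\sqrt2,1+\sqrt2\}$. Put
\begin{align*}
A&=(I\times T)\sqcup(J\times S)\sqcup(S\times I)\sqcup(T\times J),\\
B&=(I\times S)\sqcup(J\times T)\sqcup(T\times I)\sqcup(S\times J).
\end{align*}
Each of these sets consists of eight open unit segments.

\begin{proposition}\label{prop:example}
We have $[A]=[B]$ in $K_0(\fP_2)$, but $[A]\ne[B]$ in $K_0(\cP_1)$.
\end{proposition}

\begin{proof}
We first work in $K_0(\fP_1(E^1,H))$. The reflections in the points $1$ and $1+\sqrt2$ belong to $H$. Hence
\[
\bigl[\,[0,2)\,\bigr]=2[I]+[S],\qquad
\bigl[\,[\sqrt2,2+\sqrt2)\,\bigr]=2[J]+[T].
\]
The two half-open intervals are piecewise isometric: translate $[0,\sqrt2)$ by $2$ and leave the rest in place. So the classes $y=[I]-[J]$ and $z=[T]-[S]$ satisfy $2y=z$.

The Cartesian product is a bilinear map to $K_0(\fP_2(E^2,G))$. Therefore
\[
[A]-[B]=y\times z-z\times y=2(y\times y)-2(y\times y)=0.
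\]

For the second claim, let $P\subset E^2$ be polyhedral of dimension $\le1$. At each point of the plane there are two germs of open horizontal half-lines. Let $\nu(P)\in\Z/2$ count the points of $\Lambda\times\Lambda$ at which exactly one of these germs lies in $P$. There are finitely many such points.

The function $\nu$ is additive on disjoint unions and vanishes on finite sets. It is $G$-invariant, because $G$ preserves $\Lambda\times\Lambda$ and the horizontal direction. Thus it defines a homomorphism $K_0(\cP_1)\to\Z/2$.

The only point of $(S\cup T)^2$ in $\Lambda\times\Lambda$ is the origin. Among the horizontal segments of $A$ and $B$, only $I\times\{0\}\subset B$ ends there. So $\nu(A)=0$ and $\nu(B)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By Proposition \ref{prop:example}, the class $[A]-[B]\in K_0(\fP_1)$ lies in the kernel of $\iota$. So it is the boundary of an element of $K_1(\cP_2)$. The differential $d^1$ sends that element to the nonzero class $[A]-[B]\in K_0(\cP_1)$.
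\end{proof}

\begin{remark}
Since $[A]=[B]$ in $K_0(\fP_2)$, there is a piecewise isometry $A\sqcup Z\to B\sqcup Z$ for some $Z$, necessarily of dimension two. It defines $\phi\in\SC(Z)$ with $c(\phi)=[A]-[B]\ne0$. By Lemma \ref{lem:c}, this scissors automorphism is not represented by any piecewise isometric bijection of $Z$ with pieces moved by $G$.
\end{remark}

\section{Applications to groups of piecewise isometries}\label{sec:groups}

In this section $X=E^n$ and $G$ is the full isometry group.

We begin with a consequence of the splitting in degree zero. It uses Zylev's theorem \cite[Chapter 1]{Sah}: two $q$-dimensional polytopes in $E^q$ with the same class in $K_0(\cP_q)$ are scissors congruent.

\begin{lemma}\label{lem:cancel}
Two polyhedral sets with the same class in $K_0(\fP_n)$ are piecewise isometric. If $\dim P=n$, then the homomorphism $\PI(P)\to\SC(P)$ is surjective.
\end{lemma}

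\begin{proof}
Suppose that $[P]=[Q]$, and argue by induction on $q=\max(\dim P,\dim Q)$. By Theorem \ref{thm:main}(1), the two classes agree in $K_0(\fP_q)$, hence in $K_0(\cP_q)$. This settles the case of finite sets.

If $q\ge1$, then $P$ and $Q$ have the same $q$-dimensional volume, so both have dimension $q$. Move the $q$-simplices of a partition of each set to disjoint positions in $E^q$. Zylev's theorem then gives a scissors congruence $P\dto Q$, represented by some $U\to U'$. By Lemma \ref{lem:c}, the sets $P\setminus U$ and $Q\setminus U'$ have the same class in $K_0(\fP_n)$. They are piecewise isometric by induction, and this extends $U\to U'$ to a piecewise isometry $P\to Q$.

The same extension argument applies to any representative of an element of $\SC(P)$.
\end{proof}

Next we recall how these groups are related to K-theory; see \cite{KLMMS}. Inverting the covers in $\fP_q$ gives the groupoid of polyhedral sets of dimension $\le q$ and piecewise isometries. It is symmetric monoidal under disjoint union, and $\Omega^\infty K(\fP_q)$ is the group completion of its classifying space. The same holds for $\cP_n$ and scissors congruences. For $\dim P=n$ we obtain a commutative square
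\begin{equation}\label{eq:square}
\begin{CD}
B\PI(P) @>>> B\SC(P)\\
@VVV @VVV\\
\Omega^\infty_{[P]}K(\fP_n) @>>> \Omega^\infty_{[P]}K(\cP_n),
\end{CD}
\end{equation}
where the subscripts indicate components. By the main theorem of \cite{KLMMS}, the right vertical arrow is an isomorphism on integral homology, for every $P$ of dimension $n\ge1$.

For $q<n$, let $N_q\subset\PI(P)$ be the subgroup of maps which are the identity outside a polyhedral set of dimension $\le q$. It is the directed union of the groups $\PI(Q)$, for $Q\subset P$ of dimension $\le q$.

\begin{lemma}\label{lem:stable}
For $q<n=\dim P$, the maps $B\PI(Q)\to\Omega^\infty_{[Q]}K(\fP_q)$, translated by $-[Q]$, induce an isomorphism
\[
H_*(N_q;\Z)\simeq H_*(\Omega^\infty_0K(\fP_q);\Z).
\]
\end{lemma}

\begin{proof}
By the group completion theorem \cite{MS}, the homology of $\Omega^\infty K(\fP_q)$ is obtained from the ring $\bigoplus_Q H_*(\PI(Q))$ by inverting the classes $[Q]$. Here the sum is over piecewise isometry classes. Thus every homology class of the zero component has the form $x\cdot[Q]^{-1}$ with $x\in H_*(\PI(Q))$. It is zero if and only if $x$ maps to zero in $H_*(\PI(Q\sqcup Q'))$ for some $Q'$.

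It is therefore enough to prove the following. If $Q\subset P$ and $Q'$ have dimension $\le q$, then $Q'$ is piecewise isometric to a subset of $P\setminus Q$. The set $P\setminus Q$ contains an open ball. Cut $Q'$ into finitely many small open simplices, and place these inside the ball in distinct parallel hyperplanes.
\end{proof}

\begin{theorem}\label{thm:homology}
If $\dim P=n\ge1$, then $B\PI(P)\to\Omega^\infty_{[P]}K(\fP_n)$ is an isomorphism on integral homology.
\end{theorem}

\begin{proof}
We compare the homotopy fibers of the rows of \eqref{eq:square} over the point $P$. By Lemma \ref{lem:cancel}, the upper fiber is $BN_{n-1}$.

Let $\Phi$ be the homotopy fiber of $\Omega^\infty K(\fP_n)\to\Omega^\infty K(\cP_n)$ over $P$. By \eqref{eq:cofiber}, it is a torsor under $\Omega^\infty K(\fP_{n-1})$, and $P$ gives it a base point. The map $K_1(\fP_n)\to K_1(\cP_n)$ is surjective by Theorem \ref{thm:main}(1), so the lower fiber in \eqref{eq:square} is connected. It is therefore the base component $\Phi_0\simeq\Omega_0^\infty K(\fP_{n-1})$.

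Let $Q\subset P$ have dimension $<n$. The inclusion $\PI(Q)\subset\PI(P)$ is disjoint union with the identity of $P\setminus Q$. The set $P\setminus Q$, with its tautological scissors congruence to $P$, defines a point of $\Phi$. The map $B\PI(Q)\to\Phi$ is the canonical map to $\Omega^\infty K(\fP_{n-1})$, followed by the action on this point. Since $Q\sqcup(P\setminus Q)=P$, it is identified with the canonical map translated by $-[Q]$. By Lemma \ref{lem:stable}, the map of fibers $BN_{n-1}\to\Phi_0$ is a homology isomorphism.

The lower fibration is principal with connected fiber, so the fundamental group of its base acts trivially on the homology of the fiber. The same then holds for the upper fibration. The map of bases is a homology isomorphism by \cite{KLMMS}. Comparing the two Serre spectral sequences proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
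By Theorems \ref{thm:homology} and \ref{thm:main}(1), the group $\PI(P)$ has the homology of
\begin{equation}\label{eq:product}
\Omega_0^\infty\Sph\times\prod_{q=1}^n\Omega_0^\infty K(\cP_q).
\end{equation}
The first factor receives a homology isomorphism from $B\Sigma_\infty$ \cite{BP}. By \eqref{eq:wedge} and \cite{KLMMS}, the factor with index $q$ receives one from $B\SC([0,1]^q)$. Their product is again a homology isomorphism.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $\dim P=n\ge1$.
\begin{enumerate}
\item The inclusion in $\PI(P)$ of the finitely supported permutations of $P$ is an isomorphism on homology with coefficients in $\F_p$, for every prime $p$.
\item We have
\[
\PI(P)^{\mathrm{ab}}\simeq\Z/2\oplus\bigoplus_{q=1}^nK_1(\cP_q).
\]
The sign of finitely supported permutations extends uniquely to a homomorphism $\PI(P)\to\Z/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
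The finitely supported permutations form the subgroup $N_0$. By Lemma \ref{lem:stable}, its inclusion corresponds in homology to the inclusion of the first factor in \eqref{eq:product}. The other factors have no reduced $\F_p$-homology, by Proposition \ref{prop:rational}. This proves (1).

By Theorem \ref{thm:homology}, we have $\PI(P)^{\mathrm{ab}}\simeq K_1(\fP_n)$. The formula in (2) follows from Theorem \ref{thm:main}(1) and $\pi_1(\Sph)=\Z/2$. Finally, (1) shows that restriction $H^1(\PI(P);\F_2)\to H^1(N_0;\F_2)$ is bijective.
\end{proof}

\begin{remark}\label{rem:open}
For the full isometry groups of $S^n$ and $H^n$ we have proved only rational degeneration. The proof of Theorem \ref{thm:main}(1) would apply unchanged if the spectra $K(\cP_q)$ with $1\le q\le n$ were rational in these geometries. Our proof of Proposition \ref{prop:rational} depends on the Minkowski sum and does not extend to them.
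\end{remark}

\appendix

\section{Splitting off the sphere spectrum}\label{app}

A map from a rational spectrum to $\Sigma\Sph$ can be nontrivial even though it vanishes on homotopy groups. The following standard argument shows that, in our situation, only $\pi_0$ has to be checked.

\begin{lemma}\label{lem:sphere}
Let $E$ be a connective spectrum, and let $u\colon\Sph\to E$ have rational cofiber $R$. Suppose that there is a homomorphism $\chi\colon\pi_0E\to\Z$ with $\chi(u)=1$. Then $u$ has a retraction.
\end{lemma}

\begin{proof}
Let $\widehat\Sph=\prod_p\Sph^\wedge_p$. Since $R/p$ is contractible for every $p$, all maps from $R$ to a suspension of $\widehat\Sph$ are null. So the completion map $\Sph\to\widehat\Sph$ extends to a map $e\colon E\to\widehat\Sph$.

The groups $\pi_i\Sph$ are finite for $i>0$. Hence completion is an isomorphism on positive homotopy groups, and it is $\Z\to\widehat\Z$ on $\pi_0$. This means that
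\[
\begin{CD}
\Sph @>>> \widehat\Sph\\
@VVV @VVV\\
H\Z @>>> H\widehat\Z
\end{CD}
\]
is a homotopy pullback square.

As $E$ is connective, homotopy classes of maps $E\to HA$ are homomorphisms $\pi_0E\to A$. The homomorphisms $e_*$ and $\chi$ from $\pi_0E$ to $\widehat\Z$ agree on $u$, so their difference factors through $\pi_0R$. This group is divisible, and $\widehat\Z$ has no nonzero divisible subgroup. So the difference vanishes.

The pullback square now gives a map $r\colon E\to\Sph$ inducing $\chi$ on $\pi_0$. The composite $r\circ u$ has degree one, so it is homotopic to the identity.
\end{proof}

\end{document}
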